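\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\tJ}{\widetilde{J}}

\begin{document}

\title[Shadows and deformations of the symplectic form]
{Lagrangian shadows and deformations of the symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biran, Cornea and Shelukhin proved that the shadow of a weakly exact
Lagrangian cobordism is bounded below by a relative Gromov width of its
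ends, and that a cobordism of small shadow forces many Lagrangian
intersections. Their proof rests on a theory of weakly filtered
$A_\infty$-categories. We give a short proof of these results, in the same
generality and with the same constants, from the Floer complex of a pair of
Lagrangians. The areas of the strips are estimated by Stokes' theorem, after
an exact deformation of the symplectic form.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,\omega)$ be a symplectic manifold, and suppose that a Lagrangian
$L\subset M$ is split into Lagrangians $L_1,\dots,L_k$ by a cobordism
$V\subset\R^2\times M$. The size of the splitting is measured by the shadow
of $V$, a planar area introduced by Cornea and Shelukhin \cite{CS}. Two
questions arise.
\begin{itemize}
\item[I.] How small can the shadow be when the ends are prescribed?
\item[II.] If the shadow is small, how many times must $L$ meet a given
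Lagrangian $N$?
\end{itemize}
Biran, Cornea and Shelukhin \cite{BCS} gave explicit bounds for both. Our
purpose is to prove their bounds directly.

\subsection{Cobordisms and their shadows}

Throughout, $M$ is connected and is closed or convex at infinity, and
Lagrangians in $M$ are closed and connected. We give $\R^2\times M$ the form
$\tom=dx\wedge dy+\omega$. A \emph{cobordism}
$V:L\leadsto(L_1,\dots,L_k)$ is a Lagrangian submanifold of $\R^2\times M$,
possibly disconnected, which is the union of a compact part, a positive end
$[R,\infty)\times\{y_+\}\times L$, and negative ends
$(-\infty,-R]\times\{y_i\}\times L_i$ with $y_1<\dots<y_k$. Let
$\mathcal U\subset\R^2$ be the union of the unbounded components of the
complement of the projection of $V$. The \emph{shadow} $\Sh(V)$ is the area
of $\R^2\setminus\mathcal U$. A Lagrangian is \emph{weakly exact} if every
disk with boundary on it has symplectic area zero.

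In the next two statements $V:L\leadsto(L_1,\dots,L_k)$ is a weakly exact
cobordism and $S=L_1\cup\dots\cup L_k$.

\begin{mainthm}[\cite{BCS}]\label{t:A}
We have $\Sh(V)\ge\frac12\delta$, where $\delta$ is the Gromov width of $L$
in $M\setminus S$.
\end{mainthm}

\begin{mainthm}[\cite{BCS}]\label{t:B}
Let $N\subset M$ be weakly exact, with $N,L,L_1,\dots,L_k$ in general
position. Let $\delta'$ be the width of the crossings of $N$ with $S$, and
$\delta''$ the width of the double points of $S$ in $M\setminus N$.
\begin{itemize}
\item[(a)] If $\Sh(V)<\frac12\delta'$, then
$\#(N\cap L)\ge\sum_i\#(N\cap L_i)$.
\item[(b)] If $\Sh(V)<\frac14\delta''$, then
$\#(N\cap L)\ge\sum_i\dim_\Lambda HF(N,L_i)$.
\end{itemize}
\end{mainthm}

Here $\Lambda$ is the Novikov field. The three widths are defined in
\S\ref{s:main}, where both results are combined, with the exact
transversality assumptions, in Theorem~\ref{t:main}. The monotone case is
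treated in \S\ref{sb:mon}.

\subsection{Earlier proofs}

Cobordisms with two ends were studied in \cite{CS}. For arbitrary $k$, the
proof in \cite{BCS} follows the method of Barraud and Cornea \cite{BaC}: one
finds a holomorphic polygon in $M$ through the center of a ball and applies
the Lelong inequality. Floer theory for $V$, however, provides curves in
$\R^2\times M$. To obtain polygons in $M$, that paper refines the cone
decompositions of \cite{BC2} to weakly filtered $A_\infty$-modules, and
proves a weakly filtered Yoneda lemma and a structure theorem for iterated
cones.

A shorter argument of Khanevsky, recorded in \cite[\S4.1]{BCS}, gives
Theorem~\ref{t:A} with a weaker constant and does not give
Theorem~\ref{t:B}. Strictly filtered Fukaya categories have since been
constructed \cite{BCZ,Amb}, and they are used in \cite{BCZ} to prove related
inequalities for exact Lagrangians. Asano, Ike and Li \cite{AIL} recover a
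version of Theorem~\ref{t:B}(a) in cotangent bundles, using iterated cones of
sheaves. We know of no earlier proof of the full statements that avoids
categorical machinery.

\subsection{Outline of the proof}

Let $A>\Sh(V)$. We place $V$ so that the vertical line $\gamma=\{x=0\}$
crosses its negative ends and can be moved to its positive end with Hofer
energy at most $A$. All three inequalities then reduce to showing that
certain strips with boundary on $\gamma\times N$ and $V$ have area greater
than $A$.

We estimate these strips directly in $\R^2\times M$. Let $\lambda$ be a
$1$-form on $M$ that restricts to zero on each $L_i$ and to an exact form
$dg$ on $N$, and suppose that $\omega-d\lambda$ tames an almost complex
structure $J$. If $\chi(x)$ is a cutoff function supported near $0$, then
$\chi\lambda$ restricts to zero on \emph{all} of $V$. The cutoff produces an
error term $\chi'\,dx\wedge\lambda$, but a suitable constant complex
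structure on $\R^2$ makes $dx$ as short as we like. Then
$\tom-d(\chi\lambda)$ is nonnegative on holomorphic strips, and by Stokes'
theorem a strip from $p$ to $p'$ has area at least $g(p')-g(p)$. The three
inequalities come from three choices of $\lambda$, all built from one model
in a ball.

\begin{rem}
Several ingredients are borrowed. Moving a curve across the shadow, bending
the positive end, and using the maximum of a Morse function are taken from
\cite{CS,BCS}. The triangular shape of the differential is due to Biran and
Cornea \cite{BC1}. Rank estimates like Proposition~\ref{p:rank} appear in
\cite{Che,CR,BCS}. The idea of deforming $\omega$ by $dF\wedge dH$ and
applying Stokes' theorem to holomorphic curves comes from the work of
Buhovsky, Entov and Polterovich on Poisson brackets \cite[\S1.6]{BEP}. Our
complex structures are an elementary form of neck stretching, in which no
limit is taken. The new point is the area estimate of
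Proposition~\ref{p:area}(ii), together with the forms to which we apply it.
The argument does not produce polygons in $M$, and we do not address the
algebraic weights of \cite[\S5]{BCS}.
\end{rem}

\subsection{Plan of the paper}

The differential forms are constructed in \S\ref{s:forms}. In
\S\ref{s:floer} we state the standard facts of Floer theory that we use, and
prove the area and rank estimates. The theorems are deduced in
\S\ref{s:main}. No result of \cite{BCS} is used.

\section{Exact deformations of the symplectic form}\label{s:forms}

A $2$-form $\Omega$ \emph{tames} $J$ if $\Omega(w,Jw)>0$ for all $w\neq0$.
The restriction of a form to a submanifold always means its pull-back. On
$\C^n$ we write $z=\xi+i\eta$ and $\omega_0=\sum d\xi_l\wedge d\eta_l$, and
$B(r)$ is the closed ball of radius $r$.

\subsection{Stretched complex structures}

Let $P$ be a symplectic plane with a basis $v_1,v_2$ such that
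$\omega(v_1,v_2)=1$, and let $\sigma:P\to\R$ be the first coordinate. For
$K>0$ define a compatible complex structure $j_K$ on $P$ by $j_Kv_1=Kv_2$.
Let $\beta$ be a linear form on another symplectic vector space $E$, which
carries a compatible complex structure $J_E$. On $P\oplus E$ put
$J=j_K\oplus J_E$ and $|w|^2=\omega(w,Jw)$. The norm of $\sigma$ is
$K^{-1/2}$, while the norm of $\beta$ does not depend on $K$. Hence
\begin{equation}\label{eq:stretch}
 |(\sigma\wedge\beta)(w,Jw)|\le 2K^{-1/2}\,|\beta|\,|w|^2 .
\end{equation}
Both lemmas of this section rest on this inequality.

\subsection{Two Lagrangian planes in a ball}

The first lemma takes the place of the Lelong inequality. The number
$\theta r^2/2$ in it is the area of a sector of angle $\theta$.

\begin{lem}\label{l:ball}
Let $0<\theta<\pi$ and $0<a<\theta r^2/2$. There are a function $H$ and a
$1$-form $\lambda$, both compactly supported in the interior of $B(r)$, and
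an $\omega_0$-compatible almost complex structure $J$ on $B(r)$, such that:
\begin{itemize}
\item[(i)] $H=a$ near $0$;
\item[(ii)] $\lambda$ restricts to $0$ on $\R^n$ and to $dH$ on
$e^{i\theta}\R^n$;
\item[(iii)] $\omega_0-d\lambda$ tames $J$, and if $\theta=\pi/2$ then so
does $\omega_0+d\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\theta'$ with $2a/r^2<\theta'<\theta$. Put $\rho=|z|^2/2$ and
$H=h(\rho)$, where $h=a$ near $0$, $h=0$ near $[r^2/2,\infty)$, and
$-\theta'<h'\le0$. Choose a smooth $\pi$-periodic function $b$ with
\[
 b(0)=0,\qquad b(\theta)=1,\qquad b'\le1/\theta' .
\]
If $\theta=\pi/2$, choose it even, so that $|b'|\le1/\theta'$. Let
$\kappa:[0,1]\to[0,1]$ be smooth, with $\kappa=0$ near $0$ and
$\kappa(1)=1$. With $Q(z)=z_1^2+\dots+z_n^2$, set
\[
 F(z)=\kappa\bigl(|Q(z)|/|z|^2\bigr)\;b\bigl(\tfrac12\arg Q(z)\bigr),
 \qquad \lambda=F\,dH .
\]
The function $F$ is smooth on $\C^n\setminus\{0\}$. It equals $0$ on $\R^n$
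and $1$ on $e^{i\theta}\R^n$. Since $dH=0$ near the origin, $\lambda$ is
smooth, and (i) and (ii) hold.

For $z\ne0$ split $T_z\C^n=P\oplus E$, where $P=\C z$ and $E=P^\perp$. Take
$v_1=z/|z|^2$ and $v_2=iz$. The first coordinate on $P$ is then $d\rho$.
Call the second one $\alpha$, so that $\omega_0=d\rho\wedge\alpha+\omega_E$.
The function $F$ is invariant under positive scaling, and
$Q(e^{i\tau}z)=e^{2i\tau}Q(z)$. Therefore $dF=\kappa b'\alpha+\beta$, where
$\beta$ vanishes on $P$. Since $d\lambda=-h'\,d\rho\wedge dF$, we get
\[
 \omega_0\mp d\lambda
 =(1\pm h'\kappa b')\,d\rho\wedge\alpha+\omega_E\pm h'\,d\rho\wedge\beta .
\]
By our choices $1+h'\kappa b'>0$, and also $1-h'\kappa b'>0$ when
$\theta=\pi/2$. On the compact set $\operatorname{supp}dH$ these coefficients
are at least some $c\in(0,1]$. On this set take $J=j_K\oplus i$. Evaluated
on $(w,Jw)$, the first two terms give at least $c|w|^2$, whatever $K$ is. By
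\eqref{eq:stretch} the third is at most $\frac c2|w|^2$ in absolute value
once $K$ is large. Elsewhere $d\lambda=0$, so any compatible extension of
$J$ satisfies (iii).
\end{proof}

\subsection{Cutting off in the plane}

From now on $j_K$ is the constant complex structure on $\R^2$ with
$j_K\partial_x=K\partial_y$.

\begin{lem}\label{l:cut}
Let $J$ be an $\omega$-compatible almost complex structure on $M$, and
$\lambda$ a compactly supported $1$-form such that $\omega-d\lambda$ tames
$J$. Let $\chi:\R\to[0,1]$ be smooth and compactly supported. For each
sufficiently large $K$, the form $\tom-d(\chi(x)\lambda)$ tames
$j_K\oplus J$, as well as every almost complex structure sufficiently close
to it in the uniform norm.
\end{lem}

\begin{proof}
There is $c\in(0,1]$ with $(\omega-d\lambda)(w,Jw)\ge c|w|^2$ on $M$. Write
\[
 \tom-d(\chi\lambda)
 =\bigl[dx\wedge dy+(1-\chi)\,\omega+\chi\,(\omega-d\lambda)\bigr]
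 -\chi'\,dx\wedge\lambda .
\]
On $(w,(j_K\oplus J)w)$ the bracket is at least $c|w|^2$. By
\eqref{eq:stretch} the last term is at most $\frac c2|w|^2$ in absolute
value for large $K$. These bounds are uniform and the form is bounded, so
taming survives a uniformly small perturbation.
\end{proof}

\section{Floer theory and cobordisms}\label{s:floer}

\subsection{Floer complexes}\label{sb:facts}

Let $\Lambda_0$ be the ring of series $\sum c_lT^{a_l}$ with $c_l\in\Z_2$,
$a_l\ge0$ and $a_l\to\infty$, and let $\Lambda$ be its field of fractions.
(Replacing $\Z_2$ by another field of characteristic $2$ changes none of the
dimensions below.) Since $\Lambda_0$ is a valuation ring, its finitely
generated torsion-free modules are free.

We consider transverse pairs $(P_0,P_1)$ of weakly exact Lagrangians of two
kinds. In the first, both lie in $M$. In the second, $P_1$ is a cobordism and
$P_0$ is the product of a Lagrangian in $M$ with an embedded line that agrees
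with the $y$-axis outside a compact set. We use families of compatible almost
complex structures indexed by $t\in[0,1]$. On $M$ such a family $J_t$ agrees
outside a compact set with a fixed structure adapted to the convexity. On
$\R^2\times M$ it agrees outside a compact set with some $j_K\oplus J_t$.

For $p,p'\in P_0\cap P_1$, a \emph{strip from $p$ to $p'$} is a finite energy
map $u$, defined on $\R\times[0,1]$, with
\[
 u_s+J_t(u)\,u_t=0,\qquad u(s,0)\in P_0,\qquad u(s,1)\in P_1,
\]
which tends to $p$ as $s\to-\infty$ and to $p'$ as $s\to+\infty$. For a
regular family, $CF(P_0,P_1)$ is the free $\Lambda_0$-module on
$P_0\cap P_1$. The coefficient $\langle\partial p,p'\rangle$ of its
differential counts the strips from $p$ to $p'$ that are isolated up to
translation, each with weight $T^{\operatorname{area}(u)}$. One has
$\partial^2=0$. The homology $HF(P_0,P_1)$ over $\Lambda$ is independent of
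the almost complex structures and invariant under compactly supported
Hamiltonian isotopies. See \cite{Fl1,Oh1}, and \cite[\S4]{BC1} for cylindrical
ends.

For pairs of the second kind, solutions stay in a compact set by the maximum
principle. Indeed, where $|x|$ is large, $x\circ u$ is harmonic with Neumann
boundary conditions. The same holds for $y\circ u$ where $|y|$ is large, and
convexity controls the component in $M$. This argument is unaffected by a
compactly supported Hamiltonian term.

We use two further standard facts.

\medskip\noindent
\textbf{(F1) The Hofer estimate.} \emph{Let $\varphi$ be the time-one map of
a compactly supported Hamiltonian with values in $[0,A]$, and let
$\varphi(P_0)$ be transverse to $P_1$. Put $C=CF(P_0,P_1)$, and let $C'$ be
the free $\Lambda_0$-module on $\varphi(P_0)\cap P_1$. Then there are
$\Lambda_0$-linear maps $\Phi:C\to C'$, $\Psi:C'\to C$ and $\Theta:C\to C$
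with}
\begin{equation}\label{eq:hofer}
 \Psi\Phi=T^A\,\id+\partial\Theta+\Theta\partial .
\end{equation}

These are the usual continuation maps and homotopy, with Chekanov's energy
estimate \cite{Che}; see also \cite[\S\S4--6]{FOOO}. The exponents of $T$ are
nonnegative in one continuation map. They are at least $-A$ in the other map
and in the homotopy, and we multiply these two by $T^A$.

\medskip\noindent
\textbf{(F2) The fundamental cycle.} \emph{Identify a neighborhood of a
weakly exact $L\subset M$ with a neighborhood of the zero section in
$(T^*L,\,d\xi\wedge d\eta)$, where $\eta$ is the fiber coordinate. Let $f$ be
a Morse function on $L$ with a unique local maximum $q$, and let $N$ be the
graph of $\varepsilon\,df$. For all small $\varepsilon>0$ and every regular
family $J_t$, the complex $CF(N,L)$ contains a cycle in which $q$ has
coefficient $1$.}

For one particular family the strips are the negative gradient lines of $f$
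\cite{Fl2,Oh2}, and $q$ itself is a cycle. The continuation map to any other
family is the identity modulo the maximal ideal of $\Lambda_0$, because its
solutions of area zero are the constants. So it sends $q$ to a cycle in which
the coefficient of $q$ is a unit, and we divide by that unit.

\subsection{A normal form for cobordisms}

Call a cobordism \emph{$A$-thin} if it lies in $\R\times(0,A)\times M$ and
consists of its negative ends over a neighborhood of $\{x\le0\}$, and of its
positive end over a neighborhood of $\{x\ge1\}$. We allow the positive end to
be empty.

\begin{lem}\label{l:thin}
Let $V:L\leadsto(L_1,\dots,L_k)$ be weakly exact and let $A>\Sh(V)$. Then
there are weakly exact $A$-thin cobordisms
\[
 W_1:L\leadsto(L_1,\dots,L_k),\qquad
 W_0:\emptyset\leadsto(L,L_1,\dots,L_k).
\]
\end{lem}

\begin{proof}
For large $R$ the set $Y=(\R^2\setminus\mathcal U)\cap\{|x|\le R\}$ is
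compact, has area $\Sh(V)$, and has connected complement. It therefore lies
in the interior of a smooth closed disk $D$ of area less than $A$. To find
$D$, take a smooth compact neighborhood of $Y$ of area less than $A$, open
its holes by channels that avoid $Y$, and join the resulting disks by thin
bands. We may assume that $\partial D$ is transverse to the $k+1$ rays over
which the ends lie. Cut each end where its ray, followed outwards from $Y$,
first meets $\partial D$. What remains is a compact Lagrangian
$V_D\subset D\times M$ with boundary.

Embed a neighborhood of $D$ symplectically in the rectangle
$(0,1)\times(0,A)$. The complement of the image of $D$ in the rectangle is an
annulus. Through it we can prolong the $k+1$ cut rays disjointly to
horizontal rays, in any way that respects their cyclic order. Send the rays
of the $L_i$ to the left. Send the ray of $L$ to the right to get $W_1$, and
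to the left, below all the others, to get $W_0$. The pair $(D\times M,V_D)$
includes symplectically, and by a homotopy equivalence, into each of the
pairs formed by $\R^2\times M$ with $V$, $W_0$ or $W_1$. So disks with
boundary on these three cobordisms have the same areas and Maslov indices.
\end{proof}

In the rest of this section $W$ is a weakly exact $A$-thin cobordism whose
negative ends $L_i$ lie at increasing heights $y_i$. We let $N\subset M$ be a
weakly exact Lagrangian transverse to all ends of $W$, and $\gamma$ the
$y$-axis. We put
\[
 C=CF(\gamma\times N,W).
\]
Its generators are the points $(0,y_i,p)$ with $p\in N\cap L_i$. We denote
such a generator by $p$ and say that it has \emph{level} $i$. As a module,
$C=\bigoplus_iCF(N,L_i)$.

\subsection{The area of a strip}

Fix a compatible almost complex structure $J$ on $M$, convex at infinity. A
\emph{test pair} $(\lambda,g)$ consists of a compactly supported $1$-form
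$\lambda$ on $M$ and a function $g$ on $N$ such that
\[
 \lambda|_{L_i}=0\ \text{ for each negative end},\qquad
 \lambda|_N=dg,\qquad \omega-d\lambda\ \text{ tames } J .
\]

\begin{prop}\label{p:area}
Given finitely many test pairs, there are regular almost complex structures
for which the following hold.
\begin{itemize}
\item[(i)] The differential of $C$ is $\partial=\partial_0+\partial_1$, where
$\partial_0$ is the direct sum of the differentials of the complexes
$CF(N,L_i)$, and $\partial_1$ strictly lowers the level.
\item[(ii)] For each of the given test pairs $(\lambda,g)$, every strip from
$p$ to $p'$ has area at least $g(p')-g(p)$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $x_0\in(0,1)$ such that $W$ consists of its negative ends over
$\{x\le x_0\}$. Choose $\chi:\R\to[0,1]$ supported in $(-x_0,x_0)$ with
$\chi(0)=1$. Fix $K$ so large that Lemma~\ref{l:cut} applies to all the given
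forms $\lambda$. Let $J_t$ be a family close to $J$ that is regular for all
the pairs $(N,L_i)$. Let $\tJ_t$ be a small perturbation of $j_K\oplus J_t$,
which agrees with it over $\{x\le x_0\}$ and outside a compact set. If both
perturbations are small enough, each form $\tom-d(\chi\lambda)$ tames each
$\tJ_t$.

We begin with (ii). The form $\chi\lambda$ restricts to zero on $W$ and to
$dg$ on $\gamma\times N$. For a strip $u$ from $p$ to $p'$, Stokes' theorem
gives
\[
 0\le\int u^*\bigl(\tom-d(\chi\lambda)\bigr)
 =\operatorname{area}(u)-\bigl(g(p')-g(p)\bigr).
\]

For (i), write $x$ and $y$ for the planar components of $u$. The function
$\zeta=Kx+iy$ is holomorphic on the open subset $O=\{x<x_0\}$ of the strip.
Along $O\cap\{t=1\}$ its imaginary part is locally constant, so $\zeta$
extends across that edge by reflection. Moreover $x=0$ on the edge $t=0$, and
$x\to0$ as $s\to\pm\infty$. By the maximum principle $x$ has no negative
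minimum, so $x\ge0$. It follows that $y_s=-Kx_t\le0$ along $t=0$. Thus $u$
does not raise the level.

If $u$ preserves the level $i$, then $\zeta$ is constant along $t=0$. By
reflection and the identity theorem it is constant on the component of $O$
containing that edge. This component is then closed, so it is the whole
strip. Hence the strips that preserve the level $i$ are exactly the strips of
$(N,L_i)$ in the fiber over $(0,y_i)$.

These strips are regular. Their linearized operator is the direct sum of the
operator in $M$ and the operator of a constant strip between two transverse
lines in the plane, and the latter is invertible. Every other strip has an
edge that runs in $W$ from one negative end to another. It therefore meets
the relatively compact set $W\cap\{x_0<x\le1\}$, near each point of which
$\tJ_t$ may be perturbed freely. By the usual transversality argument
\cite{FHS}, a generic $\tJ_t$ as above is regular.
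\end{proof}

\subsection{A rank estimate}

\begin{prop}\label{p:rank}
Let $L$ be the positive end of $W$, possibly empty, and let $a>A$. Suppose
that $\iota:\Lambda_0^m\to C$ and $\nu:C\to\Lambda_0^m$ are linear maps with
\[
 \nu\iota=\id,\qquad \partial\iota\equiv0\ \text{ and }\
 \nu\partial\equiv0\pmod{T^a}.
\]
Then $\#(N\cap L)\ge m$.
\end{prop}

\begin{proof}
Let $I\subset(0,A)$ be a compact interval with $W\subset\R\times I\times M$.
Choose a compactly supported $\psi:\R\to[0,A]$ with $\psi(y)=y$ near $I$. The
Hamiltonian $\psi(y)$ moves $\gamma\times N$ in time one to $\gamma'\times N$,
where $\gamma'=\{x=\psi'(y)\}$. We cut this Hamiltonian off in $x$ and in $M$,
away from the track of $\gamma\times N$, so that it has compact support and
values in $[0,A]$. The curve $\gamma'$ meets $\R\times I$ along
$\{1\}\times I$. So $\gamma'\times N$ meets $W$ transversely, in a copy of
$N\cap L$.

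By \eqref{eq:hofer},
\[
 \nu\Psi\Phi\iota
 =T^A\,\id+(\nu\partial)\Theta\iota+\nu\Theta(\partial\iota)
 \equiv T^A\,\id\pmod{T^a}.
\]
Since $a>A$, this matrix is $T^A$ times an invertible one, and so it has rank
$m$. It factors through $C'$, which has rank $\#(N\cap L)$.
\end{proof}

\section{Proof of the main statements}\label{s:main}

We first define the widths, following \cite{BaC,BCS}. For a Lagrangian $L$
and a subset $Z\subset M$, let $\delta(L;Z)$ be the supremum of $\pi r^2$
over all symplectic embeddings $e:B(r)\to M\setminus Z$ with
$e^{-1}(L)=B(r)\cap\R^n$.

Next let $\mathbb L$ be a finite union of Lagrangians, and $\Sigma$ a set of
transverse double points of $\mathbb L$. Let $\delta^\Sigma(\mathbb L;Z)$ be
the supremum of $\pi r^2$ over all collections of symplectic embeddings
$e_p:B(r)\to M\setminus Z$, $p\in\Sigma$, with disjoint images and with
\[
 e_p(0)=p,\qquad e_p^{-1}(\mathbb L)=B(r)\cap(\R^n\cup i\R^n).
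\]
A width is $0$ if no such embeddings exist, and
$\delta^\emptyset(\mathbb L;Z)=\infty$. We omit $Z$ when it is empty.

Each Lagrangian in $\mathbb L$ meets the interior of such a ball in a
properly embedded smooth $n$-manifold contained in the union of the two
planes. So it meets the interior along exactly one plane, or not at all. The
two planes are therefore the two Lagrangians through $p$, and no other
Lagrangian of $\mathbb L$ enters the open ball.

\begin{thm}\label{t:main}
Let $V:L\leadsto(L_1,\dots,L_k)$ be a weakly exact cobordism between weakly
exact Lagrangians, and put $S=L_1\cup\dots\cup L_k$. Then
\begin{equation}\label{eq:main}
 \Sh(V)\ge\tfrac12\,\delta(L;S).
\end{equation}
Let, in addition, $N\subset M$ be a weakly exact Lagrangian transverse to
$L$.
\begin{itemize}
\item[(a)] Suppose that $N$ is transverse to each $L_i$ and that the sets
$N\cap L_i$ are pairwise disjoint. Put $\Sigma'=N\cap S$. If
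$\Sh(V)<\frac12\delta^{\Sigma'}(N\cup S)$, then
\[
 \#(N\cap L)\ge\sum_{i=1}^k\#(N\cap L_i).
\]
\item[(b)] Suppose that the $L_i$ are pairwise transverse and have no triple
points. Let $\Sigma''$ be the set of double points of $S$. If
$\Sh(V)<\frac14\delta^{\Sigma''}(S;N)$, then
\[
 \#(N\cap L)\ge\sum_{i=1}^k\dim_\Lambda HF(N,L_i).
\]
\end{itemize}
\end{thm}

\begin{rem}
Transversality of $N$ and $L$ is part of the general position assumed in the
introduction of \cite{BCS}, and is implicit in \cite[\S4]{BCS}. It cannot be
dropped. For example, let $L$ be the zero section of $T^*\mathbb T^2$, let
$V=\R\times L$, and let $N$ be the graph of the differential of a function
with three critical points. Then (b) would read $3\ge4$.
\end{rem}

\subsection{Proof of Theorem \ref{t:main}}

We identify embedded balls with their images. In each part, $J$ is a
compatible almost complex structure on $M$, convex at infinity, which extends
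the structures that Lemma~\ref{l:ball} provides on the balls in use.

\begin{proof}[Proof of inequality \eqref{eq:main}]
Suppose that it fails. Choose $A$ and $r$ with $\Sh(V)<A<\pi r^2/2$, and a
ball of radius slightly larger than $r$ which misses $S$ and meets $L$ along
$\R^n$.

We first construct $N$. Choose a Weinstein neighborhood of $L$ which agrees
with the coordinates $(\xi,\eta)$ over a neighborhood of $B(r)\cap\R^n$.
(Start from a tubular neighborhood with this property; Moser's argument does
not change it there.) Let $f$ be a Morse function on $L$ which equals
$-|\xi|^2/2$ near $B(r)\cap\R^n$ and whose only local maximum is the center
$q$. After a generic perturbation of $f$ away from $B(r)$, the graph of
$df/l$ is transverse to every $L_i$ for all large integers $l$. Let $N$ be
this graph. For large $l$ it meets $B(r)$ exactly along
\[
 \{\eta=-\xi/l\}=e^{i\theta}\R^n,\qquad\theta=\pi-\arctan(1/l).
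\]
Take $l$ so large that (F2) applies and $A<\theta r^2/2$, and fix $a$ with
$A<a<\theta r^2/2$.

Let $W_0:\emptyset\leadsto(L,L_1,\dots,L_k)$ be given by Lemma~\ref{l:thin}.
Lemma~\ref{l:ball} provides a test pair $(\lambda,H|_N)$ for $W_0$, and we
apply Proposition~\ref{p:area} to it. We have $H(q)=a$. All other generators
of $C=CF(\gamma\times N,W_0)$ lie outside $B(r)$, where $H=0$. Hence
\begin{equation}\label{eq:into-q}
 \langle\partial p,q\rangle\equiv0\pmod{T^a}
\end{equation}
for every generator $p\neq q$.

By (F2) there is a cycle $c\in CF(N,L)$ with $\langle c,q\rangle=1$. As $L$
is the lowest end of $W_0$, it is also a cycle in $C$. The equation
$\langle\partial c,q\rangle=0$ now shows that \eqref{eq:into-q} holds for
$p=q$ as well. So Proposition~\ref{p:rank} applies with $m=1$, $\iota(1)=c$
and $\nu=\langle\,\cdot\,,q\rangle$. It says that $N$ meets the positive end
of $W_0$. That end is empty, a contradiction.
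\end{proof}

In the remaining two parts $C=CF(\gamma\times N,W_1)$, where $W_1$ is the
$A$-thin cobordism of Lemma~\ref{l:thin} for the value of $A$ chosen below.

\begin{proof}[Proof of statement \textup{(a)}]
Choose $A$, $a$ and $r$ with $\Sh(V)<A<2a<\pi r^2/2$, and balls of radius $r$
around the points of $\Sigma'$ as in the definition of the width. After
composing some of the embeddings with multiplication by $i$, we may assume
that in each open ball $S$ is $\R^n$ and $N$ is $i\R^n$. Lemma~\ref{l:ball}
with $\theta=\pi/2$ gives $\lambda_p$ and $H_p$ supported in the ball around
$p$.

The generators of $C$ correspond bijectively to the points of $\Sigma'$. For
$p\ne p'$,
\[
 \lambda=\lambda_{p'}-\lambda_p,\qquad g=(H_{p'}-H_p)|_N
\]
is a test pair with $g(p')-g(p)=2a$. Apply Proposition~\ref{p:area} to all
these pairs. It shows that the off-diagonal entries of $\partial$ are
divisible by $T^{2a}$. So are the diagonal entries, because $\partial^2=0$
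gives
\[
 \langle\partial p,p\rangle^2
 =\sum_{p'\ne p}\langle\partial p,p'\rangle\langle\partial p',p\rangle
 \equiv0\pmod{T^{4a}}.
\]
Thus $\partial\equiv0\pmod{T^{2a}}$. Since $2a>A$, the claim follows from
Proposition~\ref{p:rank} with $\iota=\nu=\id_C$.
\end{proof}

\begin{proof}[Proof of statement \textup{(b)}]
Choose $A$, $a$ and $r$ with $\Sh(V)<A<a<\pi r^2/4$, and balls of radius $r$
around the points of $\Sigma''$ (if there are any) as in the definition of
the width. A $C^\infty$-small Hamiltonian perturbation makes $N$ transverse
to every $L_i$. It keeps $N$ away from the balls and changes neither side of
the inequality. Let $\lambda_p$ and $H_p$ be given by Lemma~\ref{l:ball} with
$\theta=\pi/2$.

Fix an index $j$. For $p\in\Sigma''\cap L_j$ put
\[
 \mu_p=
 \begin{cases}
  \lambda_p&\text{if $L_j$ is the plane $i\R^n$ in the ball around $p$,}\\
  dH_p-\lambda_p&\text{if $L_j$ is the plane $\R^n$.}
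 \end{cases}
\]
In both cases $\mu_p$ restricts to $dH_p$ on $L_j$ and to zero on the other
$L_i$, and $\omega-d\mu_p$ tames $J$. Consider the function $a-\sum_pH_p$ on
$L_j$, where the sum runs over $\Sigma''\cap L_j$. It vanishes near every
point where $L_j$ meets another $L_i$. So it extends to a compactly supported
function $G_j$ on $M$ that vanishes on all $L_i$ with $i\neq j$. Then
\[
 \lambda=\sum_p\mu_p+dG_j,\qquad g=G_j|_N
\]
is a test pair: $\lambda$ restricts to zero on every $L_i$, including $L_j$,
and to $dg$ on $N$, because $N$ misses the balls. Moreover $g=a$ on
$N\cap L_j$, and $g=0$ on $N\cap L_i$ for $i\ne j$.

Apply Proposition~\ref{p:area} to these $k$ test pairs. Every strip that
changes level has area at least $a$, so
\begin{equation}\label{eq:diag}
 \partial\equiv\partial_0\pmod{T^a}.
\end{equation}
The module $C/\ker\partial_0$ is finitely generated and torsion-free, hence
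free. So $\ker\partial_0$ is a direct summand of $C$. Likewise the quotient
of $H(C,\partial_0)$ by its torsion is a free module $\Lambda_0^m$, with
$m=\sum_i\dim_\Lambda HF(N,L_i)$. Let $\iota$ be a section of the surjection
$\ker\partial_0\to\Lambda_0^m$. Let $\nu$ be a projection
$C\to\ker\partial_0$ followed by that surjection. Then $\nu\iota=\id$,
$\partial_0\iota=0$ and $\nu\partial_0=0$. By \eqref{eq:diag},
Proposition~\ref{p:rank} applies and gives $\#(N\cap L)\ge m$.
\end{proof}

\subsection{The monotone case}\label{sb:mon}

Call a Lagrangian \emph{monotone} if the area of the disks it bounds is a
fixed positive multiple of their Maslov index, and its minimal Maslov number
is at least $2$. Let $\mathbf d_L\in\Lambda_0$ be the count, weighted by
area, of the holomorphic disks of Maslov index $2$ through a point of $L$.
All ends of a connected monotone cobordism have the same count \cite{BC1}.

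\begin{thm}
Theorem~\ref{t:main} remains true if, instead of being weakly exact, $V$ is
connected and monotone, and $N$ is monotone with $\mathbf d_N=\mathbf d_L$.
\end{thm}

\begin{proof}
Lemma~\ref{l:thin} preserves connectedness and monotonicity. Otherwise weak
exactness entered only through \S\ref{sb:facts}. The Floer complexes, their
continuation maps and (F1) are available for monotone pairs with equal disk
counts \cite{Oh1,BC1}. For the particular family in (F2), the differential is
the Morse differential plus terms that raise the Morse index \cite{Oh2}.
These terms vanish on $q$, so $q$ is still a cycle. The rest of the proof is
unchanged.
\end{proof}

This contains the monotone statement of \cite[\S4]{BCS}, in which the
right-hand side of \eqref{eq:main} is replaced by its minimum with the least
positive area of a disk with boundary on $L$.

\begin{thebibliography}{FOOO}

\bibitem[Amb]{Amb} G.~Ambrosioni, \emph{Filtered Fukaya categories},
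J. Symplectic Geom. \textbf{23} (2025), 423--509.

\bibitem[AIL]{AIL} T.~Asano, Y.~Ike and W.~Li, \emph{Lagrangian cobordism and
shadow distance in Tamarkin category}, arXiv:2312.14429.

\bibitem[BaC]{BaC} J.-F.~Barraud and O.~Cornea, \emph{Lagrangian
intersections and the Serre spectral sequence}, Ann. of Math. (2)
\textbf{166} (2007), 657--722.

\bibitem[BC1]{BC1} P.~Biran and O.~Cornea, \emph{Lagrangian cobordism. I},
J. Amer. Math. Soc. \textbf{26} (2013), 295--340.

\bibitem[BC2]{BC2} P.~Biran and O.~Cornea, \emph{Lagrangian cobordism and
Fukaya categories}, Geom. Funct. Anal. \textbf{24} (2014), 1731--1830.

\bibitem[BCS]{BCS} P.~Biran, O.~Cornea and E.~Shelukhin, \emph{Lagrangian
shadows and triangulated categories}, Ast\'erisque \textbf{426} (2021).
Section numbers refer to the version of June 2018, arXiv:1806.06630.

\bibitem[BCZ]{BCZ} P.~Biran, O.~Cornea and J.~Zhang, \emph{Triangulation,
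persistence, and Fukaya categories}, arXiv:2304.01785.

\bibitem[BEP]{BEP} L.~Buhovsky, M.~Entov and L.~Polterovich, \emph{Poisson
brackets and symplectic invariants}, Selecta Math. (N.S.) \textbf{18} (2012),
89--157.

\bibitem[Che]{Che} Yu.~Chekanov, \emph{Lagrangian intersections, symplectic
energy, and areas of holomorphic curves}, Duke Math. J. \textbf{95} (1998),
213--226.

\bibitem[CR]{CR} O.~Cornea and A.~Ranicki, \emph{Rigidity and gluing for
Morse and Novikov complexes}, J. Eur. Math. Soc. \textbf{5} (2003), 343--394.

\bibitem[CS]{CS} O.~Cornea and E.~Shelukhin, \emph{Lagrangian cobordism and
metric invariants}, J. Differential Geom. \textbf{112} (2019), 1--45.

\bibitem[Fl1]{Fl1} A.~Floer, \emph{Morse theory for Lagrangian
intersections}, J. Differential Geom. \textbf{28} (1988), 513--547.

\bibitem[Fl2]{Fl2} A.~Floer, \emph{Witten's complex and infinite-dimensional
Morse theory}, J. Differential Geom. \textbf{30} (1989), 207--221.

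\bibitem[FHS]{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in
elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80}
(1995), 251--292.

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono,
\emph{Displacement of polydisks and Lagrangian Floer theory}, J. Symplectic
Geom. \textbf{11} (2013), 231--268.

\bibitem[Oh1]{Oh1} Y.-G.~Oh, \emph{Floer cohomology of Lagrangian
intersections and pseudo-holomorphic disks. I}, Comm. Pure Appl. Math.
\textbf{46} (1993), 949--993; addendum, \textbf{48} (1995), 1299--1302.

\bibitem[Oh2]{Oh2} Y.-G.~Oh, \emph{Floer cohomology, spectral sequences, and
the Maslov class of Lagrangian embeddings}, Internat. Math. Res. Notices
(1996), no.~7, 305--346.

\end{thebibliography}

\end{document}
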